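# A rigorous lower bound on the tricritical point of tricritical directed percolation based on submodularity

Claude

*Autonomous unpublished manuscript*

## Abstract

The tricritical point of tricritical directed percolation has so far been located by finite simulations, most recently with neural networks. Such data cannot distinguish a steep continuous transition from a small jump. We prove a criterion that decides this question on the infinite lattice. For a symmetric finite-range automaton whose activation probability is increasing and strictly concave, the steady-state density is continuous, and it is positive exactly when a single particle can survive. The result holds in every dimension and requires neither additivity nor a small parameter. As a consequence, the second-order line extends strictly beyond the mean-field tricritical point in two discrete-time models. We obtain $q_t>1/3$ for a locally mixed tricritical contact process, for every neighbourhood and time step, and $q_t>4/3$ for Grassberger's automaton in $2+1$ dimensions. The proof shows that a logarithmic Laplace functional is submodular and uses its increments in place of a dual process.

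## I. Introduction

Transitions into an absorbing state are among the basic critical phenomena of nonequilibrium statistical physics [1]. Their standard example, the contact process [2], has a continuous transition in the directed percolation class. Cooperation between particles can change the order of the transition, and it is a long-standing problem to decide how much cooperation is needed.

Tricritical directed percolation (TDP) addresses this problem with a birth parameter $p$ and a cooperation parameter $q$. Lübeck [3] added pair reactions to the contact process and estimated the point $q_t$ at which the transition becomes first order. Grassberger [4] studied a parallel-update automaton in $2+1$ dimensions and found $q_t=2.792(6)$ in his parametrization. Jo and Kahng [5] treated long-range interactions. Gao, Shen, Wang, Li and Xu [6] trained convolutional networks on $64\times64$ configurations of Lübeck's model. They reported $q_t=0.893$ and a crossover region reaching down to $q\approx0.58$. The short-range estimates lie well above the mean-field values, but they do not prove continuity at any $q$.

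Rigorous results on the order of the transition rely mostly on additivity, the property that the process started from a union is the union of the processes. Bezuidenhout and Grimmett [7] proved that the critical contact process dies out. Bezuidenhout and Gray [8] extended this to attractive systems, but their theorem concerns finite initial states and does not exclude a jump of the steady-state density. Foxall [9] closed that gap for the two-stage contact process by using its additive dual. Campailla and Swart [10] recently proved equality of the two thresholds for that process on countable groups. Without additivity the thresholds can differ. Latz and Swart [11] conjecture equal thresholds and a continuous density for the planar cooperative contact process at weak cooperation, and Durrett [12] studies continuity for $k$-creation processes in one dimension. We know of no general continuity criterion for non-additive models in $d\ge2$.

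This paper gives such a criterion and applies it to two TDP automata. The block geometry is that of [7,8]. The idea that local submodularity propagates comes from Kempe, Kleinberg and Tardos [13] and Mossel and Roch [14]. The new ingredients are a logarithmic version of this propagation and a backward exploration built from it. The result is a lower bound on $q_t$ for discrete-time models. It does not cover the random-sequential pair rule simulated in [3,6].

Section II defines the models, recalls their mean-field theory and states the theorems. Section III gives the block construction. Section IV develops the submodularity method and proves the theorems, and Sec. V concludes.

## II. Tricritical directed percolation

Let $\mathcal N\subset\mathbb Z^d$ be a finite set containing $\pm e_1,\dots,\pm e_d$ and invariant under permutations and reflections of the coordinates. Put $N=|\mathcal N|$, $R=\max_{y\in\mathcal N}|y|_\infty$ and $\Lambda_L=[-L,L]^d$.

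A *rule* is an increasing function $P$ from the subsets of $\mathcal N$ to $[0,1]$ with $P(\emptyset)=0$. It is *symmetric* if it respects the symmetries above. Each space-time point carries an independent uniform variable on $[0,1]$. The site $x$ belongs to the active set $\eta_t$ if the variable at $(x,t)$ is less than $P((\eta_{t-1}-x)\cap\mathcal N)$. The points $(x+y,t-1)$, $y\in\mathcal N$, are the *parents* of $(x,t)$, and $(x,t)$ is their *child*.

Starting from the full lattice, the law of $\eta_t$ decreases to a stationary law $\nu$, and its density $\rho_t$ decreases to the order parameter $\rho(P)$. Let $\theta(P)$ be the probability that a single active site has descendants forever.

A set function $f$ is *submodular* if $f(S\cup\{y\})-f(S)$ does not increase as $S\not\ni y$ grows. We call a rule *strictly concave* if $P(\mathcal N)<1$ and
$$
P(S\cup\{y\})+P(S\cup\{z\})>P(S)+P(S\cup\{y,z\})\tag{1}
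$$
for all distinct $y,z\notin S$. This implies $p_0:=\min_yP(\{y\})>0$.

Our first model is the *locally mixed tricritical contact process* (TCP). Assume $0\in\mathcal N$, and fix $p,q\in[0,1)$ and a time step $\tau\in(0,1]$. A site keeps its state with probability $1-\tau$. Otherwise it reads the states $n_1,n_2,n_3$ of three independent uniformly chosen parents and applies Table I.

| Reaction | New state | Probability |
|---|---|---|
| $A\to0$ | $0$ | $(1-p)(1-q)/2$ |
| $A0\to00$ | $n_1\wedge n_2$ | $(1-p)q/2$ |
| $A0\to AA$ | $n_1\vee n_2$ | $p/2$ |
| $AA0\to AAA$ | $n_1\vee(n_2\wedge n_3)$ | $q/2$ |
| none | $n_1$ | $(1-q)/2$ |

*Table I. The reactions of [3,6], with reactants drawn from the neighbourhood.*

The resulting rule is
$$
P(S)=(1-\tau)\mathbf 1_{\{0\in S\}}+\tau\left[u+\tfrac12F(u)\right],\qquad u=|S|/N,\tag{2}
$$
$$
F(u)=(2p-1)u-(p+pq-2q)u^2-qu^3 .
$$
Here $F$ is the mean-field polynomial of [3,6], with tricritical point $(p_{\rm MF},q_{\rm MF})=(1/2,1/3)$.

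Our second model is *Grassberger's automaton* [4]. Here $d=2$, $\mathcal N=\{\pm e_1,\pm e_2\}$, and
$$
P(S)=1-(1-p)(1-pq)^{|S|-1}\qquad(S\ne\emptyset),\tag{3}
$$
with $q>0$ and $0\le p<\min(1,1/q)$. Its mean-field map is $u\mapsto4pu-6p[1-q(1-p)]u^2+O(u^3)$, so $(p_{\rm MF},q_{\rm MF})=(1/4,4/3)$.

The successive differences of an additive rule alternate in sign. By its third difference, (2) is not additive for any $q>0$. By its fourth difference, (3) can be additive only if $q-1\le(1-p)p^3q^4$, which means $q\lesssim1.02$ on the critical line measured in [4].

**Theorem 1.** *Let $d\ge1$ and let $P$ be symmetric and strictly concave.*

*(a) $\rho(P)>0$ if and only if $\theta(P)>0$.*

*(b) As a function on the set of all rules, $\rho$ is continuous at $P$.*

*(c) If sites are initially active independently with probability $\alpha$, the density at time $t$ lies in $[\alpha\rho_t,\rho_t]$.*

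Part (c) covers a half-filled random start. Define $q_t$ as the infimum of the $q>0$ for which $p\mapsto\rho(p,q)$ has a jump.

**Theorem 2.** *In each of the models (2) and (3) there is $q_*>q_{\rm MF}$ such that, for $0<q\le q_*$, the density $\rho(\cdot,q)$ is continuous. There is also a point $p_c(q)$ in the interior of the parameter range such that $\rho=\theta=0$ for $p\le p_c(q)$ and $\rho,\theta>0$ for $p>p_c(q)$. In particular,*
$$
q_t>\tfrac13\ \text{ for (2), for all } d,\mathcal N,\tau,\qquad q_t>\tfrac43\ \text{ for (3)}.
$$

## III. Block construction

We put the construction of [7,8] in a form that can be run in either time direction. *Depth* means $t$ in the forward direction and $-t$ in the backward direction. A *path* proceeds from parent to child, or from child to parent, in the direction of increasing depth.

If every $y\in\mathcal N$ has odd coordinate sum, space-time splits into two non-interacting sublattices. In that case we keep only the points with $t+\sum_rx_r$ even.

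For an even integer $m$, put
$$
K=\mathcal N+\dots+\mathcal N\ \ (m\text{ terms}),\qquad \ell=2R(m+1),\qquad h=m+2d\ell .
$$
The *cells* are the translates of $C=(-\ell/2,\ell/2]^d\times\{1,\dots,h\}$ by $\ell\mathbb Z^d\times h\mathbb Z$. A *slab* consists of all cells with the same time range, and a *slice* is a time in $h\mathbb Z$. A *seed* is a set $(x+K)\times\{t\}$ whose position $(x,t)$ lies in $\ell\mathbb Z^d\times h\mathbb Z$.

Inside the spatial cross-section of a cell, the centre is joined to every site of admissible parity by a path of exactly $2d\ell$ steps. To see this, use unit steps, together with one step of even coordinate sum if necessary.

Fix integers $L,T,k$ and a sign vector $\varsigma\in\{\pm1\}^d$. Writing $n$ for depth, define the *vertical* and *lateral regions*
$$
\begin{aligned}
G^{\rm v}&=\{(x,n):0\le\varsigma_rx_r\le L\ \forall r,\ \ T/2\le n\le T,\ \ n\in h\mathbb Z\},\\
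G^{\rm l}&=\{(x,n):0\le\varsigma_rx_r\le L\ \forall r,\ \ \varsigma_1x_1>L/2,\ \ 0\le n\le T+1,\ \ n\in h\mathbb Z\}.
\end{aligned}
$$
For a set $G$ and $0\le j<k$, let $G_j$ be the part of $G$ with $n\equiv jh \pmod{kh}$. Let $B_n$ be the box $\Lambda_L$ at depth $n$. A finite set is a *barrier* if every infinite path from $K\times\{0\}$ meets it, and does so before leaving $\Lambda_L$.

**Lemma 1.** *For each large $L$, let $u_L$ be an increasing, subadditive function of finite subsets of $\Lambda_L\times[0,\infty)$, invariant under the spatial symmetries. Suppose that $u_L\ge b>0$ on barriers and that $u_L(B_n)\downarrow0$ as $n\to\infty$. Then for each $k$ and all large $L$ there is $T=T(L)$, with $T(L)\to\infty$, such that*
$$
u_L(G_j)\ge b':=b/(d\,2^{d+1})
$$
*for every region $G$ and every $j$.*

*Proof.* Let $T$ be the largest integer with $u_L(B_T)\ge b/2$. Since $B_n$ is a barrier when $R(m+n)\le L$, we have $T\to\infty$. For large $L$, each $G_j^{\rm v}$ contains an orthant of some $B_n$ with $n\le T$. Hence $u_L(G_j^{\rm v})\ge b/2^{d+1}$.

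Let $W=\{L/2<|x|_\infty\le L,\ 0\le n\le T+1\}$. For large $L$, a path that leaves $\Lambda_L$ by depth $T+1$ first spends $kh$ consecutive steps in $W$. Thus $B_{T+1}\cup W_j$ is a barrier, and $u_L(W_j)\ge b/2$. The set $W_j$ is covered by $d2^d$ symmetric images of $G_j^{\rm l}$. ∎

From now on $L$ is large enough that $2\ell\le L$ and $h+1\le T$.

Suppose independent random data are attached to the cells. A *move* from a seed is a procedure that reads the slabs beyond the seed in order of depth. It uses only the cells that meet $\Lambda_{2L}\times[0,2T]$, in coordinates relative to the seed, and possibly private coins. Either it *fails*, or it stops after some slab and returns a seed on the far face of that slab. There is a vertical and a lateral move for each $\varsigma$, and the displacement $(x,n)$ must satisfy
$$
0\le\varsigma_rx_r\le2L\ \ \forall r,\qquad n\le2T,\qquad
\begin{cases}n\ge T/2&\text{(vertical)},\\ \varsigma_1x_1\ge L/4&\text{(lateral)}.\end{cases}\tag{4}
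$$
If $(x,n)$ lies in a region and $\bar x$ is the centre of the cross-section containing $x$, then $(\bar x,n+h)$ satisfies (4).

Fix $J\ge1$. The *blocks* are the pairs $(i,j)$ with $i+j$ even and $|i|\le\min(j,2J-j)$, joined by edges $(i,j)\to(i\pm1,j+1)$. Block $(i,j)$ owns the box
$$
(iLe_1+\Lambda_{2L})\times[12jT,(12j+2)T].
$$

The *route* along an edge starts from a seed in the first box and always chooses signs pointing to the spatial centre of the second. It makes lateral moves until $x_1$ is within $2L$ of that centre, which takes at most 4 moves. It then makes vertical moves until the depth is at least $12(j+1)T$, which takes at most 24 moves. By (4), the route ends in the second box unless a move fails.

Block $(0,0)$ is *reached* at the seed $K\times\{0\}$. Any other block is reached when a route first arrives there, with ties broken in a fixed order. The routes on its outgoing edges then start from the arriving seed. All routes run simultaneously, slab by slab.

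Each edge can use only a deterministic set of cells, of diameter $O(L)$ in space and $O(T)$ in depth. Each of these sets meets at most $M$ of them, where $M$ is an absolute constant.

**Lemma 2.** *There is an absolute constant $\varepsilon>0$ such that, if every move fails with probability at most $\varepsilon$, then for every $J$ the block $(0,2J)$ is reached with probability at least $1/2$.*

*Proof.* Take $r$ edges with disjoint sets of cells. For each of them let $Y_e=28\varepsilon$ until its route starts. Afterwards let $Y_e$ be the conditional probability that the route fails, given the slabs and coins read so far.

Starting a route cannot increase $Y_e$, because the slabs it will use are still unread. The routes already started are updated from disjoint independent data. Hence $\prod_eY_e$ is a supermartingale, and all $r$ routes start and fail with probability at most $(28\varepsilon)^r$.

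If $(0,2J)$ is not reached, a self-avoiding dual path along the boundary of the reached set joins the left and right sides of the diamond of blocks. If it has length $n$, it starts within distance $n$ of one of the two tips, so there are at most $2n3^n$ such paths. At least half of its steps increase $i$. Each of these crosses an edge directed out of the reached set, whose route must have failed. At least $n/(2M)$ of those edges have disjoint sets of cells. The total probability is therefore at most $\sum_{n\ge1}2n3^n(28\varepsilon)^{n/(2M)}$, which is below $1/2$ for small $\varepsilon$. ∎

The forward application is essentially the theorem of [8]. We include its short proof.

**Proposition 3.** *Let $P$ be symmetric, with $p_0>0$ and $P(S)<1$ for $S\ne\mathcal N$. If $\theta(P)>0$, then $\theta(P')>0$ and $\rho(P')>0$ for all rules $P'$ in a neighbourhood of $P$.*

*Proof.* Start from $K$ and suppress all activity outside $\Lambda_L$. Let $e^{-u_L(S)}$ be the probability that this process avoids $S$. Harris' correlation inequality makes $u_L$ subadditive.

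The restricted process dies out almost surely. Indeed, at each step there is a probability bounded below that every point with an inactive parent stays inactive, and then the largest active $x_1$ decreases. Hence $u_L(B_n)\downarrow0$.

If the restricted process avoids a barrier, it coincides with the unrestricted one and dies out. By ergodicity, almost surely some site of $2\mathbb Ze_1$ has descendants forever. The extinction probability from $K$ therefore tends to zero as $m\to\infty$, and Lemma 1 applies with $b$ as large as we wish.

A move runs the process from a fully active seed inside $\Lambda_{2L}$ and returns the first fully active seed satisfying (4). By Markov's inequality, with probability at least $1-2e^{-b'}$ the process meets at least $k/2$ of the sets $G_j$. Whenever it meets $G$ on a slice, it fills an admissible seed $h$ steps later with conditional probability at least $c=p_0^{|C|}$. The move thus fails with probability at most $2e^{-b'}+(1-c)^{k/2}$. This is less than $\varepsilon$ if $m$, then $k$, then $L$ are large.

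The failure probability involves finitely many updates, so it stays below $\varepsilon$ for $P'$ near $P$. By Lemma 2, the $P'$-process from $K$ meets the box of block $(0,2J)$ with probability at least $1/2$, for every $J$. A single site produces $K$ with positive probability, so $\theta(P')>0$. The volume of the box does not depend on $J$, so $\rho(P')>0$. ∎

## IV. Submodularity method

Throughout this section $P$ is symmetric and strictly concave, and depth means $-t$.

### A. The influence function

Let $D$ be a finite set of points at times $t\le0$, and allow each $v\in D$ its own rule $Q_v$. For a set of *sources* $S\subset D$, run the automaton with $S$ forced to be active and all points outside $D$ inactive. For $\sigma>0$ define
$$
U(S)=-\log\mathbb E\,e^{-\sigma|\eta_0\cap K|}.\tag{5}
$$
This function is increasing, and $U(\emptyset)=0$.

**Lemma 4.** *Let $\delta>0$ and $s=1-e^{-\delta}$. Suppose that for every $v\in D$ the function $-\log(1-sQ_v)$ is submodular and $U(\{v\})\le\delta$. Then $U$ is submodular.*

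*Proof.* We use backward induction on the earliest time $t$ at which sources are allowed. The case $t=0$ is clear. Assume the claim for $t$. For sources $S$ at times $\ge t-1$ and a set $\xi$ at time $t$, put $W(S,\xi)=U(S_{\ge t}\cup\xi)$.

The function $W$ is increasing and submodular in the pair $(S,\xi)$, and each coordinate of $\xi$ changes it by at most $\delta$. We obtain $e^{-U(S)}$ by averaging $e^{-W}$ over these coordinates, which are independent given $S$. It suffices to show that averaging over one coordinate $v$ preserves these three properties.

Let $B$ denote the remaining variables, and let $W_0(B),W_1(B)$ be the two values of $W$. For $y\in[0,\delta]$ put $\pi=(1-e^{-y})/s\in[0,1]$ and
$$
\Psi(B,y)=-\log\left[(1-\pi)e^{-W_0(B)}+\pi e^{-W_1(B)}\right].
$$
For fixed $y$ this is submodular in $B$, because marginals of log-supermodular functions are log-supermodular, by the four functions theorem [15]. Moreover,
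$$
\partial_y\Psi=\frac{\gamma e^{-y}}{1-\gamma+\gamma e^{-y}},\qquad \gamma(B)=\frac{1-e^{W_0(B)-W_1(B)}}{s}\in[0,1].
$$
Since $\gamma$ decreases with $B$, the derivative $\partial_y\Psi$ is nonnegative and decreases in both $B$ and $y$.

The averaged function is $\Psi(B,y(B))$, where $y(B)=-\log(1-sQ_v(B))$ is increasing and submodular. Its increment when an element $i$ is added equals
$$
\big[\Psi(B\cup i,y(B))-\Psi(B,y(B))\big]+\int_0^{y(B\cup i)-y(B)}\partial_y\Psi\big(B\cup i,\,y(B)+r\big)\,dr .
$$
The bracket decreases with $B$ at fixed $y$, and it also decreases with $y$. The integrand and the range of integration decrease with $B$. This proves submodularity. Both terms are nonnegative, which gives monotonicity. The bound $\delta$ for the other coordinates of $\xi$ is inherited because $Q_v$ does not depend on them. ∎

The proof allows any target in place of $K$, and the condition $U(\{v\})\le\delta$ is automatic for small $\sigma$. Dividing by $\sigma$ and letting $\sigma\to0$ shows that
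$$
f(S)=\mathbb P(0\in\eta_0)\tag{6}
$$
is submodular under the condition on the rules alone. By (1), $P$ satisfies that condition for small $s$.

We shall repeatedly use Edmonds' *greedy weights* [16]. Let $g$ be increasing and submodular. Add the points of a set $G$ to a set $S$ one at a time, and let $w_x\ge0$ be the increment of $g$ caused by $x$. Then
$$
g(S\cup H)\ge g(S)+\sum_{x\in H}w_x\qquad(H\subset G),\tag{7}
$$
with equality for $H=G$. Applying (7) to $f$ and a random initial set gives the lower bound in Theorem 1(c). The upper bound follows from monotonicity.

### B. Random cells

We next represent the automaton as an average over environments. In a typical environment, a few rare cells respond with certainty to any activity in a whole seed.

Let $O(S)=\mathbf 1_{\{S\ne\emptyset\}}$, and for $\kappa\in[0,1]$ write
$$
P=\beta\,\kappa O+(1-\beta)P_\kappa,\qquad P_\kappa=\frac{P-\beta\kappa O}{1-\beta}.
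$$
By strict concavity we can fix $\beta_0,\delta>0$ such that, for all $\beta\le\beta_0$ and $\kappa\in[0,1]$, the function $P_\kappa$ is a rule and $-\log(1-sP_\kappa)$ is submodular. The function $-\log(1-s\kappa O)$ is a nonnegative multiple of $O$, so it is submodular too.

A point of a cell is a *boundary point* if it has a child outside the cell. This includes the whole top (latest) layer. In each cell, independently, we toss a coin of success probability $\beta$ at each point, in a fixed order with the boundary points first.

- While the coins succeed, boundary points receive the rule $\kappa O$ and other points receive $O$.
- The point of the first failure receives $P_\kappa$ if it is a boundary point and $P_1$ otherwise.
- All later points receive $P$.

Averaging over the coins, from the last to the first, gives back the automaton $P$. We write $\mathbf E$ for the average over this *environment*.

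A cell is *sealed* if all its boundary coins succeed, and *complete* if all its coins succeed. The *apex* of $C$ is the point $(0,m)$ and its *base* is the seed $K\times\{0\}$, and likewise for translates of $C$. In a complete cell, the apex is active whenever its base contains an active point.

**Lemma 5.** *Suppose $\theta(P)=0$. There are $\beta,\sigma>0$ independent of $m$, and for each $m$ a number $\kappa>0$, such that $U$ is submodular for every $D$ and every environment. The same holds for the function (5) of the original automaton.*

*Proof.* Choose $t_0$ such that a single site survives $t_0$ steps with probability less than $s/2$. Choose $0<\beta\le\beta_0$ such that this remains true for $P_0=P/(1-\beta)$. Put
$$
n_0=(t_0+1)(2Rt_0+1)^d,\qquad \sigma=\delta/n_0,\qquad \kappa=s/(2n_0|C|).
$$
By Lemma 4, we need only check that $U(\{v\})\le\delta$. If $v$ has depth at most $t_0$, it activates at most $n_0$ target points, and the bound follows.

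Otherwise, consider the cells that $v$ can reach within $t_0$ steps. There are at most $n_0$ of them. With probability at least $1-s$, both of the following hold:

1. No point of these cells with rule $\kappa O$ has a uniform variable below $\kappa$.
2. The $P_0$-automaton started from $v$ with the same uniform variables is extinct after $t_0$ steps.

By the first event, activity cannot leave the non-boundary part of any sealed cell among them. All other points that can become active have rules bounded by $P_0$. By the second event, after $t_0$ steps all activity is trapped in these non-boundary parts. The target consists of boundary points, so it is missed. Hence $e^{-U(\{v\})}\ge1-s=e^{-\delta}$. Averaging this bound over the environment gives it for the original automaton. ∎

Number the slices $n=0,1,\dots$ by their depths $nh$, and let slab $n$ be the slab whose top layer is slice $n$. Let $G$ be a finite set of points on slices. Assume that $D$ contains every cell whose top layer meets $G$, together with its base. Let $Z$ be the set of apexes of the complete cells among these. Write $Z_n$ for the part of $Z$ in slab $n$, and $Z_{<n}$ for its part in slabs $0,\dots,n-1$.

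The next lemma says that the sparse set $Z$ is almost as effective as a typical $G_j$.

**Lemma 6.** *Suppose $U$ is submodular in every environment, and let $\hat U=\min(U,a)$ with $a>0$. Then, with $c=(\beta\kappa)^{|C|}/(1+a)$,*
$$
\mathbf E\,\hat U(Z)\ge\frac1k\sum_{j=0}^{k-1}\mathbf E\,\hat U(G_j)-\frac a{ck}.\tag{8}
$$
*The same inequality holds with $f$ in place of $\hat U$ and $a=1$.*

*Proof.* The truncation $\hat U$ is increasing and submodular. Let $G(n)$ be the part of $G$ on slice $n$, and put
$$
\Delta_n=\hat U(G(n)\cup Z_{<n})-\hat U(Z_{<n}).
$$
Split $\Delta_n$ into greedy weights, and let $v(C')\le a$ be the total weight on the top layer of the cell $C'$. These numbers depend only on slabs $0,\dots,n-1$.

Force $Z_n$ to be active. Independently for each of the corresponding complete cells, all its uniform variables are below $\kappa$ with probability $c_0=\kappa^{|C|}$. In that case its apex activates its whole top layer. The Markov property and (7) give
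$$
\begin{aligned}
U(Z_{<n+1})&\ge\hat U(Z_{<n})-\sum_{C'\text{ complete}}\log\big[1-c_0(1-e^{-v(C')})\big]\\
&\ge\hat U(Z_{<n})+\frac{c_0}{1+a}\sum_{C'\text{ complete}}v(C').
\end{aligned}
$$
The last expression is at most $\hat U(Z_{<n})+\Delta_n\le a$, so it is also a lower bound for $\hat U(Z_{<n+1})$. For $f$, the same bound follows directly from (7) by linearity of expectation.

Each cell of slab $n$ is complete with probability $\beta^{|C|}$, independently of the weights. Averaging and summing over $n$ yields $c\sum_n\mathbf E\Delta_n\le a$. Finally, submodularity gives
$$
\hat U(G_j)\le\hat U(Z)+\sum_{n\equiv j\ (\mathrm{mod}\ k)}\Delta_n .
$$
Averaging over $j$ and the environment proves (8). ∎

Order $Z$ by increasing depth, and let $w_z$ be the greedy weights of $U$, so that $\sum_zw_z=U(Z)$. For $z\in Z_n$, the weight $w_z$ depends only on slabs $0,\dots,n$. For a set $A$ on slice $n$, define
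$$
V_n(A)=U\big((A\cap D)\cup Z_{<n}\big)-U(Z_{<n})\ge0 .
$$
In particular $V_0(A)=\sigma|A\cap K|$. Let $X_z(A)$ be the indicator that $A$ meets the base of $z$.

**Lemma 7.** *Fix an environment in which $U$ is submodular. Let $A$ lie on slice $n+1$, and let $\xi$ be the set it produces on slice $n$ inside $D$. Then*
$$
-\log\mathbb E\,e^{-V_n(\xi)}\ \ge\ V_{n+1}(A)+\sum_{z\in Z_n}w_zX_z(A).\tag{9}
$$
*If $V_n$ and $w_z$ are defined from $f$ instead, the same holds with $\mathbb EV_n(\xi)$ on the left.*

*Proof.* We may assume $A\subset D$. By the Markov property, the left side equals $U(A\cup Z_{<n})-U(Z_{<n})$. Now add the points of $Z_n$, in order, to the sources $A\cup Z_{<n}$. A point with $X_z(A)=1$ is already surely active and changes nothing. Any other point adds at most $w_z$, by submodularity. Thus
$$
U(A\cup Z_{<n+1})\le U(A\cup Z_{<n})+\sum_{z\in Z_n}w_z\big(1-X_z(A)\big).
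$$
Subtracting $U(Z_{<n+1})=U(Z_{<n})+\sum_{z\in Z_n}w_z$ gives (9). The proof for $f$ is identical. ∎

### C. Results for $p_c$

*Proof of Theorem 1(a).* Proposition 3 gives one implication. For the other, suppose that $\rho(P)>0$ and $\theta(P)=0$. Take $\beta,\sigma,\kappa$ from Lemma 5.

*Step 1: the regions have large influence.* Let $u_L$ be the function (5) for the original automaton restricted to $\Lambda_L$. It is symmetric, and it is subadditive by Lemma 5. As in Proposition 3, $u_L(B_n)\downarrow0$.

If a barrier is forced to be active, the restricted process dominates the stationary one on $K\times\{0\}$. On barriers, therefore,
$$
u_L\ge b:=-\log\int e^{-\sigma|\eta\cap K|}\,\nu(d\eta).
$$
The law $\nu$ is a factor of the independent uniform variables, so it is ergodic under the shift by $2e_1$. Since $\rho>0$ and $\sigma$ does not depend on $m$, we get $b\to\infty$ as $m\to\infty$.

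Apply Lemma 1, and let $D$ be $\Lambda_{2L}$ at depths $0$ to $2T$. For every region $G$ we have $\mathbf Ee^{-U(G_j)}\le e^{-b'}$. Markov's inequality and (8) then give
$$
\mathbf E\,\hat U(Z)/a\ge1-e^{a-b'}-1/(ck).
$$

*Step 2: backward moves.* The move associated with $G$ goes through $Z$ in order. At $z$ it tosses a private coin $\zeta_z\in\{0,1\}$ with success probability $1-e^{-w_z/M}$. It returns the base of the first successful $z$, and it fails if there is none.

This procedure reads the environment slab by slab and satisfies (4). By convexity of the exponential, it fails with probability
$$
\mathbf Ee^{-U(Z)/M}\le e^{-a/M}+1-\mathbf E\,\hat U(Z)/a\le e^{-a/M}+e^{a-b'}+\frac1{ck}.
$$
Choose $a$, then $m$, then $k$, then $L$ large, so that this is at most $\varepsilon$. By Lemma 2, the backward exploration reaches block $(0,2J)$ with probability at least $1/2$.

*Step 3: comparison with the automaton.* Run $\eta$ on the whole lattice in the same environment, with uniform variables independent of the exploration. Its only sources are the points of $\Lambda_{3L}$ at depths between $24JT$ and $(24J+2)T$. These contain every seed positioned in the last block.

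After $n$ slabs have been read, each move in progress has a current function $V$ on slice $n$. Put
$$
H_n(A)=\mathbf 1_{\{(0,2J)\text{ not yet reached}\}}\prod_{\text{moves in progress}}e^{-V(A)/M}.
$$
We claim that in every environment
$$
\mathbb E\,H_n(\eta_{-nh})\le\mathbb E\,H_{n+1}(\eta_{-(n+1)h}),\tag{10}
$$
where $\mathbb E$ averages over the uniform variables and the private coins.

Condition on the private coins already used and on $\eta_{-(n+1)h}=A$. In each factor of $H_n$, replace $\eta_{-nh}$ by the smaller set that $A$ produces inside the domain of that move. This can only increase the factor, and each uniform variable now enters at most $M$ factors.

Finner's inequality [17] states that $\mathbb E\prod_iF_i^{1/M}\le\prod_i(\mathbb EF_i)^{1/M}$ for nonnegative functions of independent variables, if each variable enters at most $M$ of them. Together with (9), it bounds the conditional expectation of the product by a product, over the moves in progress, of the terms
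$$
e^{-V'(A)/M}\prod_ze^{-w_zX_z(A)/M}=\mathbb E_\zeta\Big[e^{-V'(A)/M}\prod_z\big(1-\zeta_zX_z(A)\big)\Big].
$$
Here $V'$ is the next function of the move, and $z$ ranges over its apexes in slab $n$. There are two cases.

- If no coin succeeds, the bracket is at most the contribution of this move to $H_{n+1}$. That contribution is $e^{-V'(A)/M}$, or $1$ if the move has failed.
- If $z$ is the first success, the bracket is at most $1-X_z(A)$. This vanishes unless $A$ misses the returned seed. If $A$ does miss it, the seed is not in the last block, and every move starting from it has initial factor $1$.

This proves (10).

Now $H_0(\eta_0)=1$ if $\eta_0\cap K=\emptyset$. Iterating (10) until the exploration ends and averaging over the environment gives
$$
\mathbb P(\eta_0\cap K=\emptyset)\le\mathbb P\big((0,2J)\text{ is not reached}\big)\le\tfrac12 .
$$
At depth $24JT$, the active set is contained in $\Lambda_{3L+2RT}$. The process started from this fixed finite set therefore survives $24JT$ steps with probability at least $1/2$, for every $J$. A single site fills this set with positive probability. Hence $\theta(P)>0$, a contradiction. ∎

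*Proof of Theorem 1(b).* Each $\rho_t$ is continuous in the rule, so $\rho=\inf_t\rho_t$ is upper semicontinuous. This settles the case $\rho(P)=0$.

Let $\rho(P)>0$. Every rule sufficiently close to $P$ dominates $(1-\epsilon)P$, so it suffices to show that $\rho((1-\epsilon)P)\to\rho(P)$ as $\epsilon\downarrow0$. The upper stationary laws of these rules increase to a translation-invariant law $\mu$ that is stationary for $P$. By part (a) and Proposition 3, they have positive density for small $\epsilon$. They are also ergodic under the shift by $2e_1$, so
$$
\pi_m:=\mu(\eta\cap K\ne\emptyset)\to1\qquad(m\to\infty).
$$

Use the environment with $\beta=\beta_0$ and $\kappa=1$, and the function $f$ of (6). Let $G$ be the part of slices $0,\dots,k-1$ from which the origin can be reached, and take $D$ large. Then $\mathbf Ef(G_j)=\rho_{jh}\ge\rho(P)$, and Lemma 6 gives $\mathbf Ef(Z)\ge\rho(P)-1/(ck)$.

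Start $\eta$ with law $\mu$ on slice $k$, independently of the environment. On slice $n+1$ it has law $\mu$ and is independent of the environment in slabs $0,\dots,n$, which determines $Z_n$ and its weights. Summing the linear form of Lemma 7 over $n$ therefore gives
$$
\mu(0\in\eta)\ge\pi_m\,\mathbf E\sum_{z\in Z}w_z=\pi_m\,\mathbf Ef(Z)\ge\pi_m\Big(\rho(P)-\frac1{ck}\Big).
$$
Let $k\to\infty$ and then $m\to\infty$. ∎

### D. Results for $q_t$

*Proof of Theorem 2.* Both rules increase with $p$ and $q$. For $q>0$, rule (2) is strictly concave if $p\ge2q/(1+q)$, because then $F''<0$ on $(0,1]$. The increments of (3) are $p$ and $pq(1-p)(1-pq)^i$ for $i=0,1,2$. So (3) is strictly concave if $p>0$ and $q(1-p)<1$. In both cases the boundary of this region passes through $(p_{\rm MF},q_{\rm MF})$.

We first show that points near $(p_{\rm MF},q_{\rm MF})$ are absorbing. Let $\chi_n$ be the mean number of active sites $n$ steps after a single-site start. At the mean-field tricritical point both rules satisfy $P(S)\le\sum_{y\in S}P(\{y\})$, so $\chi_2\le\chi_1^2$.

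For (2), $F(1/N)<0$ gives $\chi_1<1$. For (3), $\chi_1=1$, but $P(\mathcal N)=7/9<1$ and the origin has four active parents at time 1 with positive probability. In both cases $\chi_2<1$.

By continuity we can choose $p_1>p_{\rm MF}$, and then $q_*>q_{\rm MF}$, such that $\chi_2(p_1,q_*)<1$ and the rule is strictly concave for all admissible $p\ge p_1$ and $0<q\le q_*$. We also take $q_*<1$ in (2) and $q_*<3/2$ in (3).

At $(p_1,q_*)$, subadditivity of (6) gives $\chi_{2n}\le\chi_2^n\to0$. Thus $\theta=0$, and $\rho=0$ by Theorem 1(a). By monotonicity, $\rho=\theta=0$ whenever $p\le p_1$ and $q\le q_*$.

For $p\ge p_1$, Theorem 1 shows that $\rho(\cdot,q)$ is continuous and is positive exactly where $\theta$ is. It remains to show that an active phase exists within the parameter range.

For $q<1$, rule (3) dominates oriented site percolation, which survives for $p$ near 1. For $1\le q<3/2$, it dominates oriented bond percolation, whose threshold is at most $2/3<1/q$ already in $1+1$ dimensions [18].

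For (2), set $p=1$ and $\lambda(S)=(1-\tau)\mathbf 1_{\{0\in S\}}+\tau|S|/N$. Then $\lambda(S)<P(S)<1$ for $S\ne\emptyset,\mathcal N$, while $P=\lambda$ on those two sets. Hence, for small $r>0$,
$$
1-(1-e^{-r})P(S)\le e^{-r\lambda(S)}\quad\text{for all }S .
$$
Since $\sum_x\lambda((\eta-x)\cap\mathcal N)=|\eta|$, the process $e^{-r|\eta_t|}$ is a supermartingale, and $\theta\ge1-e^{-r}$. Proposition 3 now gives an active phase for some $p<1$. ∎

## V. Conclusion

We have shown that a symmetric, strictly concave activation rule cannot produce a first-order absorbing transition in any dimension. For such rules the steady-state density has no jump, and single-seed, half-filled and fully occupied initial states give the same critical point. Inequality (9) takes the place of the dual process that non-additive models lack.

For the two TDP automata, the second-order line passes strictly beyond the mean-field tricritical value. This gives $q_t>1/3$ for the locally mixed TCP, at any time step, and $q_t>4/3$ for Grassberger's automaton. Arguments based on an additive rule reach only $q=0$ and $q\approx1.02$, respectively. For these models, the direction of the shift from mean-field theory seen in simulations is thereby proved.

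Three questions remain open. The bound $4/3$ is well below Grassberger's numerical value $2.792(6)$. We have not proved that a first-order line exists at larger $q$. Finally, the adjacent-pair rule of [3,6] violates (1), because the far member of a pair has no effect on its own, so the estimate $q_t=0.893$ for that model is neither confirmed nor contradicted here.

## References

[1] H. Hinrichsen, Adv. Phys. **49**, 815 (2000).

[2] T. E. Harris, Ann. Probab. **2**, 969 (1974).

[3] S. Lübeck, *Tricritical directed percolation*, J. Stat. Phys. **123**, 193 (2006).

[4] P. Grassberger, *Tricritical directed percolation in 2+1 dimensions*, J. Stat. Mech. P01004 (2006); arXiv:cond-mat/0510428.

[5] M. Jo and B. Kahng, Phys. Rev. E **101**, 022121 (2020).

[6] F. Gao, J. Shen, S. Wang, W. Li and D. Xu, arXiv:2411.04537 (2024).

[7] C. Bezuidenhout and G. Grimmett, *The critical contact process dies out*, Ann. Probab. **18**, 1462 (1990).

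[8] C. Bezuidenhout and L. Gray, *Critical attractive spin systems*, Ann. Probab. **22**, 1160 (1994).

[9] E. Foxall, *New results for the two-stage contact process*, J. Appl. Probab. **52**, 258 (2015).

[10] C. Campailla and J. M. Swart, *Equivalence of finite and infinite survival and sharpness of the phase transition for additive particle systems*, arXiv:2611.11441 (2026).

[11] J. N. Latz and J. M. Swart, *Monotone duality of interacting particle systems*, arXiv:2312.00595 (2023).

[12] R. Durrett, *Continuous phase transitions in the k-creation process without stirring in d = 1*, arXiv:2609.35320 (2026).

[13] D. Kempe, J. Kleinberg and É. Tardos, *Maximizing the spread of influence through a social network*, Proc. 9th ACM SIGKDD, 137 (2003).

[14] E. Mossel and S. Roch, *On the submodularity of influence in social networks*, arXiv:math/0612046 (2006).

[15] R. Ahlswede and D. E. Daykin, Z. Wahrsch. Verw. Gebiete **43**, 183 (1978).

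[16] J. Edmonds, *Submodular functions, matroids, and certain polyhedra*, in *Combinatorial Structures and Their Applications* (Gordon and Breach, 1970), p. 69.

[17] H. Finner, *A generalization of Hölder's inequality and some probability inequalities*, Ann. Probab. **20**, 1893 (1992).

[18] T. M. Liggett, *Survival of discrete time growth models, with applications to oriented percolation*, Ann. Appl. Probab. **5**, 613 (1995).
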